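\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\renewcommand{\thetrma}{\Alph{trma}}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Sta}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Rem}{Remark}
\title{Kolmogorov widths of arbitrary unconditional sets\\ and of Besov classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the Kolmogorov widths of an arbitrary unconditional set in $\R^N$ with respect to a wide class of norms. The class contains all symmetric norms, all $2$-convex lattice norms, the Musielak--Orlicz and Morrey norms, and the duals of submodular norms, with arbitrary weights. The answer involves only square functions and best $s$-term approximations. The lower estimate holds in every unconditional norm. As an application, we find up to logarithms the widths of a Besov class over any rearrangement invariant space in any other such space.
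\end{abstract}

\section{Introduction}

This paper gives a two-sided estimate for the Kolmogorov widths of a set about which we assume only that it is invariant under changes of signs of the coordinates. Wavelet expansions reduce the width problems for weighted Besov classes, and for many other classes, to sets of this kind.

We write $[N]=\{1,\dots,N\}$ and
$$L=\log_2(2N).$$
The letters $C$, $c$ stand for positive absolute constants, which may change from line to line. Vectors in $\R^N$ are regarded as functions on $[N]$; products, powers, moduli and inequalities are understood coordinatewise. By $e_u$ we denote the basis vectors, by $\1_A$ the indicator of a set $A$, and we put $\1=\1_{[N]}$.

\begin{Def}
A set $M\subset\R^N$ is unconditional if $\varepsilon x\in M$ for all $x\in M$, $\varepsilon\in\{\pm1\}^N$. A space $Y=(\R^N,\|\cdot\|)$ is unconditional if its unit ball $B_Y$ is unconditional. It is symmetric if, in addition, $B_Y$ is invariant under permutations of the coordinates.
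\end{Def}

The Kolmogorov width, the linear width and the best $s$-term approximation are
$$d_n(M,Y)=\inf_{\dim W\le n}\sup_{x\in M}\dist_Y(x,W),\qquad
\lambda_n(M,Y)=\inf_{{\rm rk}\,T\le n}\sup_{x\in M}\|x-Tx\|,$$
$$\sigma_s(x)_Y=\min_{|A|\le s}\|x\1_{[N]\setminus A}\|.$$

For the balls $B_p^N$ in $l_q^N$, the widths were found by Pietsch \cite{pie} and Stesin \cite{ste} when $p\ge q$. For $p<q$ their orders were obtained by Kashin \cite{kas}, Gluskin \cite{glu}, and Garnaev and Gluskin \cite{gg}, apart from a logarithmic gap for $p<2$, $q=\infty$.

More complicated function classes led to other pairs of norms, and each family was treated by a separate argument. Balls in mixed norms were studied by Galeev \cite{gal}, Malykhin and Ryutin \cite{mr17}, and Dirksen and Ullrich \cite{du}. Vasil'eva \cite{vas} found the orders for such balls when both exponents of the target norm are finite, at least $2$, and not less than the corresponding exponents of the ball. She applied this to Besov classes whose weights have a strong singularity at the origin. Intersections of balls were considered in \cite{glu87,vas24,vas25}.

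Malykhin and Ryutin \cite{mr25} obtained lower estimates for general unconditional sets in $l_q^N$, $q\le2$. In \cite{mrx} they discovered an ``exceptional'' range of mixed norms with target exponents at most $2$. There, subspaces built from combinatorial designs are much better than coordinate subspaces.

We now state the main result. It compares the width with a quantity in which no subspaces occur.

\begin{Def}
Let $M\subset\R^N$ be bounded, and let $m\ge0$, $s\ge1$ be integers. By $\delta_{m,s}(M,Y)$ we denote the infimum of those $\delta>0$ for which there are vectors $y_1,\dots,y_m\in\delta B_Y$ and a set $F\subset[N]$, $|F|\le ms$, such that
\begin{equation}\label{def}
\sigma_{s-1}\bigl((|x|-z)_+\1_{[N]\setminus F}\bigr)_Y\le\delta\quad\text{for all }x\in M,\qquad\text{where } z=\Bigl(\sum_{k=1}^my_k^2\Bigr)^{1/2}.
\end{equation}
Put
$$\Phi_n(M,Y)=\sup_{s\ge1}\delta_{\lfloor n/s\rfloor,s}(M,Y).$$
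\end{Def}

Condition (\ref{def}) says that outside $F$ every element of $M$ is dominated by one fixed square function, up to a vector of small norm and $s-1$ coordinates.

\begin{Def}
Let $\Lambda\ge1$. An unconditional space $Y$ is $\Lambda$-scattering if for any $m\le N$ and $y_1,\dots,y_m\in B_Y$ there is a finitely valued random vector $\zeta$ with independent coordinates such that
\begin{equation}\label{scat}
0\le\zeta\le\max_k|y_k|,\qquad \E\zeta^2\ge\frac1m\sum_{k=1}^my_k^2,\qquad\E\|\zeta\|\le\Lambda.
\end{equation}
\end{Def}

\begin{Trm}\label{main}
Let $Y$ be an unconditional space, let $M\subset\R^N$ be a bounded unconditional set, and let $1\le n\le N$.
\begin{enumerate}
\item For all $n'\ge CnL$,
$$\Phi_{n'}(M,Y)\le C\sqrt L\,d_n(M,Y).$$
\item If $Y$ is $\Lambda$-scattering, then for all $n'\ge CnL^9$,
$$d_{n'}(M,Y)\le C\Lambda L\,\Phi_n(M,Y).$$
\item If $M={\rm conv}\{\pm a_ue_u:u\in[N]\}$ with $a_u>0$, then, with no further assumption on $Y$, for all $n'\ge CnL^4$,
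$$d_{n'}(M,Y)\le\lambda_{n'}(M,Y)\le2\delta_{n,1}(M,Y)\le 2\Phi_n(M,Y).$$
\end{enumerate}
\end{Trm}

The scattering property is not affected by weights, that is, by a diagonal change of variables. To describe the norms that have it, recall that $U:\R^N_+\to\R$ is supermodular if $U(x\vee y)+U(x\wedge y)\ge U(x)+U(y)$, and submodular if the opposite inequality holds. A space is $2$-convex if $\|(\sum y_k^2)^{1/2}\|^2\le\sum\|y_k\|^2$ for all $y_k$.

\begin{Sta}\label{list}
An unconditional space $Y$ is $\Lambda$-scattering in the following cases:
\begin{itemize}
\item[\rm(a)] $Y$ is $2$-convex, $\Lambda=1$;
\item[\rm(b)] $Y$ is symmetric, $\Lambda=CL$;
\item[\rm(c)] $B_Y=\{y:\sum_u\phi_u(|y(u)|)\le1\}$ with Young functions $\phi_u$, $\Lambda=2$;
\item[\rm(d)] $\|\cdot\|^q$ is supermodular for some $q\ge1$, $\Lambda=Cq$;
\item[\rm(e)] the dual norm is submodular, $\Lambda=CL$;
\item[\rm(f)] $\|y\|=\bigl\|(\|y|_{I_\alpha}\|_{Y_\alpha})_\alpha\bigr\|_Z$, where $\{I_\alpha\}$ is a partition of $[N]$, $Z$ is $2$-convex, and each $Y_\alpha$ is as in {\rm(a)--(e)} with constant at most $\Lambda_0$; here $\Lambda=CL(\Lambda_0+L)$.
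\end{itemize}
\end{Sta}

Case (d) contains the norms $(\sum_\alpha\|w_\alpha y\|_p^q)^{1/q}$, $p\le q$, with arbitrary weights $w_\alpha$ whose supports may overlap. Among them are the weighted Besov and Triebel--Lizorkin sequence norms with this order of exponents. Taking $q=\max\{p,L\}$, we also obtain the Morrey norms up to a constant.

The Gelfand widths satisfy $d^n(B_X,Y)=d_n(B_{Y^*},X^*)$. So case (e) gives the Gelfand widths, in an arbitrary unconditional norm, of the unit ball of any submodular norm. Examples are the overlapping group norms $\sum_\alpha\|w_\alpha x\|_{p_\alpha}$ and the norms of \cite{bach}. In the same way, parts 1 and 3 of Theorem \ref{main} give the Gelfand and linear widths of every unconditional convex body in $l_\infty^N$.

If a transitive group of permutations preserves both norms, the answer reduces to an explicit formula (Theorem \ref{trans}). Up to logarithms it contains the classical orders of $d_n(B_p^N,l_q^N)$ and the mixed-norm theorem of \cite{vas}. It also covers the exceptional range of \cite{mrx} and all pairs of symmetric norms. Function classes are treated in \S5.

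The results have two limitations. First, unlike the sharp theorems for special pairs quoted above, ours lose powers of $\log N$, which we have not optimized. By \cite{gg}, some logarithm is unavoidable in Theorem \ref{trans}. Second, the upper estimate does require a condition on $Y$. For a mixed norm with inner exponent $p$ and outer exponent $q$, it holds with logarithmic losses exactly when $q\ge\min\{p,2\}$ (Remark \ref{nec}).

In the lower estimate, the usual averaging over a symmetry group is replaced by a greedy choice of elements of $M$. The number of steps is controlled by a determinant, as in the elliptical potential argument of \cite{dhk}. Lemma \ref{lin} is a form of Pisier's bound for the Rademacher projection in lattices \cite{pis}.

The upper estimate uses random partitions of the coordinates. Subspaces generated by partitions appear in \cite{mrx}, and isolating the entries of a sparse vector by hashing is a standard device of sparse recovery (see, e.g., \cite{gstv}). Talagrand's inequality \cite{tal} allows us to use them in a general norm.

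\section{Preliminary results}

The following result is the case $q=2$ of \cite[Theorem 3.1.1]{tal}.

\begin{trma}\label{talag}
Let $\PP$ be a product probability on a product of $N$ finite sets, and let $\PP(\Omega)>0$. Put
$$f(x)=\min_{x',x''\in\Omega}|\{u:x(u)\notin\{x'(u),x''(u)\}\}|.$$
Then $\E\,2^f\le\PP(\Omega)^{-2}$.
\end{trma}

\begin{Lem}\label{conc}
Let $Y$ be unconditional, and let $\zeta$ be a finitely valued random vector with independent coordinates and $\E\|\zeta\|\le\Lambda$. Then $\PP\{\sigma_t(\zeta)_Y>4\Lambda\}\le2^{2-t}$ for all integers $t\ge0$.
\end{Lem}

\begin{proof}
Apply Theorem \ref{talag} to $\Omega=\{\|\zeta\|\le2\Lambda\}$, which has probability at least $1/2$. If $f(\zeta)\le t$, then $|\zeta|\le|x'|+|x''|$ outside $t$ coordinates, with $x',x''\in\Omega$. Hence $\sigma_t(\zeta)_Y\le4\Lambda$.
\end{proof}

The next lemma is the classical estimate for the octahedron in $l_\infty^N$. By Hoeffding's inequality, one may take for $G$ the normalized Gram matrix of $N$ random sign vectors.

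\begin{Lem}\label{gram}
For $0<\gamma\le1$ there is an $N\times N$ matrix $G$ of rank at most $CL\gamma^{-2}$ with $G_{uu}=1$ and $|G_{uv}|\le\gamma$ for $u\ne v$.
\end{Lem}

\begin{Lem}\label{dyad}
Let $1\le m\le N$, $z>0$, and let $\zeta$ be a random variable with $0\le\zeta\le z$, $\E\zeta^2\ge z^2/m$. Then there is $b\in\{1,2,4,\dots\}$, $b<2m$, such that
$$\PP\{\zeta\ge z/\sqrt{2b}\}\ge p_b:=\frac b{4mL}.$$
\end{Lem}

\begin{proof}
There are at most $2L$ such $b$, and the intervals $[z^2/(2b),z^2/b]$ cover $[z^2/(2m),z^2]$. If the assertion fails, then $\E\zeta^2<z^2/(2m)+2L\cdot z^2/(4mL)=z^2/m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{list}]
We may assume that $y_k\ge0$. In cases (a)--(e) the restriction $m\le N$ will not be used.

In case (a) take the nonrandom vector $\zeta=(m^{-1}\sum y_k^2)^{1/2}$. In cases (b)--(e) put $\zeta(u)=y_{k_u}(u)$, where the indices $k_u$ are independent and uniform in $[m]$. Then only the last inequality in (\ref{scat}) has to be checked.

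(b) Let $\varphi(j)=\|\1_{[j]}\|$ and $j_i=\min\{2^i,N\}$, $0\le i\le J=\lceil\log_2N\rceil$. A vector of $B_Y$ has fewer than $j$ coordinates larger than $1/\varphi(j)$. Hence the set $A_i=\{\zeta>1/\varphi(j_{i+1})\}$ satisfies $\E|A_i|\le2j_i$. Also
$$\zeta\le\frac{\1}{\varphi(N)}+\sum_{i<J}\frac{\1_{A_i}}{\varphi(j_i)},\qquad \|\1_{A_i}\|\le\Bigl(1+\frac{|A_i|}{j_i}\Bigr)\varphi(j_i).$$
Thus $\E\|\zeta\|\le1+3J$.

(c) We have $\|\zeta\|\le1+\sum_u\phi_u(\zeta(u))$, and the sum has mean at most $1$.

(d), (e) Let $\eta_{ku}$ and $\eta_k$ be independent $\{0,1\}$-valued variables with mean $1/m$. Put $\xi(u)=\sum_k\eta_{ku}y_k(u)$ and $S=\sum_k\eta_k$. For each $u$, exactly one of the $\eta_{ku}$ is nonzero with probability at least $1/e$, and given this event its index is uniform. Jensen's inequality therefore yields $\E\|\zeta\|\le e\,\E\|\xi\|$.

For a supermodular function $g$ on the subsets of $[N]$, adding the elements of $R$ one at a time gives
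$$g(R)-g(\varnothing)\le\sum_{u\in R}\bigl(g([u])-g([u-1])\bigr).$$
If each point belongs to a random set $R$ with probability $1/m$, it follows that $\E g(R)\le(1-\frac1m)g(\varnothing)+\frac1mg([N])$. Apply this to $g(R)=U(x+y_k\1_R)$, successively for $k=1,\dots,m$. For every supermodular $U$ we get
\begin{equation}\label{sup}
\E U(\xi)\le\E U\Bigl(\sum_k\eta_ky_k\Bigr).
\end{equation}
Note that $\|\sum\eta_ky_k\|\le S$ and $\E e^S\le e^{e-1}$. In case (d), (\ref{sup}) gives $\E\|\xi\|\le(\E S^q)^{1/q}\le Cq$.

In case (e) rescale the coordinates so that $\|e_u\|=1$, and put
$$U(y)=\max_{0\le x\le\1}\bigl(\langle x,y\rangle-L\|x\|_{Y^*}\bigr),\qquad y\ge0.$$
This function is supermodular (cf.\ \cite{top}), because the dual norm is submodular and
$$\langle x,y\rangle+\langle x',y'\rangle\le\langle x\vee x',y\vee y'\rangle+\langle x\wedge x',y\wedge y'\rangle.$$
Since $\|x\|_\infty\le\|x\|_{Y^*}\le\|x\|_1$, we have $\|y\|-L\le U(y)\le N(\|y\|-L)_+$. By (\ref{sup}), $\E\|\xi\|\le L+N\,\E(S-L)_+\le CL$.

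(f) Fix $\alpha$, and put $a_{\alpha k}=\|y_k|_{I_\alpha}\|_{Y_\alpha}$, $a_\alpha^2=m^{-1}\sum_ka_{\alpha k}^2$. Split $[m]$ into at most $2L$ classes
$$K_0=\{k:a_{\alpha k}\le a_\alpha\},\qquad K_i=\{k:2^{i-1}a_\alpha<a_{\alpha k}\le2^ia_\alpha\}.$$
The numbers $\theta_i=|K_i|/m$ satisfy $2^i\sqrt{\theta_i}\le2$. For each nonempty class take a random vector $\zeta_{\alpha i}$ on $I_\alpha$ as in (\ref{scat}), with $\E\|\zeta_{\alpha i}\|_{Y_\alpha}\le2^ia_\alpha\Lambda_0$. Take all these vectors independent, and put $\zeta=(\sum_i\theta_i\zeta_{\alpha i}^2)^{1/2}$ on $I_\alpha$. The first two conditions in (\ref{scat}) hold.

A single coordinate of $\zeta_{\alpha i}$ contributes at most $2^ia_\alpha$ to its norm. So Lemma \ref{conc} gives $\|\zeta_{\alpha i}\|_{Y_\alpha}\le2^ia_\alpha(4\Lambda_0+\tau_{\alpha i})$, where $\PP\{\tau_{\alpha i}>t\}\le2^{2-t}$. For $\tau=\max_{\alpha,i}\tau_{\alpha i}$ we obtain $\E\tau\le CL$ and $\|\zeta|_{I_\alpha}\|_{Y_\alpha}\le4L(4\Lambda_0+\tau)a_\alpha$. Finally, $\|(a_\alpha)\|_Z\le1$ by $2$-convexity.
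\end{proof}

\section{Estimates for widths of unconditional sets}

All quantities in Theorem \ref{main} are unchanged when the same diagonal map is applied to $M$ and to $B_Y$. So in this section we assume that $\|e_u\|=1$ for all $u$. Then $\|y\|_\infty\le\|y\|\le\|y\|_1$. Put $\rho=3\sqrt L$.

\begin{Lem}\label{lin}
Let $W$ be a subspace, and let $\dist_Y(\varepsilon x,W)\le1$ for all $\varepsilon\in\{\pm1\}^N$. Then there are $t_1,\dots,t_N\in W$ such that
$$y:=\Bigl(\sum_{u=1}^N(t_u-x(u)e_u)^2\Bigr)^{1/2}\quad\text{satisfies}\quad\|y\|\le\rho.$$
\end{Lem}

\begin{proof}
Write $\varepsilon x=w_\varepsilon+r_\varepsilon$ with $w_\varepsilon\in W$, $\|r_\varepsilon\|\le1$. For uniformly distributed $\varepsilon$ put $t_u=\E\,\varepsilon_uw_\varepsilon$. Then $x(u)e_u-t_u=\E\,\varepsilon_ur_\varepsilon$.

Fix $v$. We have $y(v)=\E\,\xi r_\varepsilon(v)$ for some $\xi=\sum a_u\varepsilon_u$ with $\sum a_u^2=1$. Since $|r_\varepsilon(v)|\le1$, the Cauchy--Schwarz and Hoeffding inequalities give
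$$y(v)\le2\sqrt L\,\E|r_\varepsilon(v)|+\PP\{|\xi|>2\sqrt L\}^{1/2}\le2\sqrt L\,\E|r_\varepsilon(v)|+\frac1N.$$
Hence $\|y\|\le2\sqrt L+1$.
\end{proof}

For $z\ge0$ consider the weighted version of the vertex sets of Gluskin's polytopes \cite{glu87}, filled in coordinatewise:
$$V_s(z)=\{x:\ |x|\le z,\ |{\rm supp}\,x|\le s\}.$$

\begin{Lem}\label{hash}
Let $Y$ be $\Lambda$-scattering, $1\le m\le N$, $y_1,\dots,y_m\in B_Y$, $z=(\sum y_k^2)^{1/2}$, and $s\ge1$. Then there is a subspace $W$ with $\dim W\le CmsL^8$ such that $\dist_Y(x,W)\le C\Lambda$ for all $x\in V_s(z)$.
\end{Lem}

\begin{proof}
We may assume that $s\le N$. Take $\zeta$ as in (\ref{scat}). By Lemma \ref{dyad}, the support of $z$ splits into at most $2L$ sets $I_b$ such that
\begin{equation}\label{Ib}
\PP\{\zeta(u)\ge z(u)/\sqrt{2b}\}\ge p_b,\qquad u\in I_b.
\end{equation}
It suffices to approximate each set $V=V_s(z\1_{I_b})$ with error $C\Lambda/L$ by a subspace of dimension at most $CmsL^7$. Fix $b$.

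{\bf Step 1.} Put $K=\lceil16s/p_b\rceil$, $D=\lceil L\rceil+1$ and $\ell=\lceil C_1L\rceil$, where $C_1$ is a large absolute constant. We claim that there are maps $h_1,\dots,h_D:I_b\to[K]$ with the following properties:
\begin{itemize}
\item[(i)] for each $A\subset I_b$ with $|A|\le s$ there is $i$ such that $|h_i(A)|\ge|A|/2$;
\item[(ii)] $\sigma_{s\ell}(z\1_{h_i^{-1}(J)})_Y\le4\sqrt{2b}\,\Lambda$ for all $i$ and all $J\subset[K]$ with $|J|\le s$.
\end{itemize}
Choose all values $h_i(u)$ independently and uniformly.

Let $|A|=a$. If $|h_i(A)|<a/2$, then more than $a/2$ elements of $A$ repeat an earlier value. This has probability at most $2^a(a/K)^{a/2}\le2^{-a}$. So (i) fails with probability at most $\sum_{a\ge1}(N2^{-D})^a\le1/3$.

In (ii) it is enough to consider $|J|=s$. The vector $z\1_{h_i^{-1}(J)}$ has independent coordinates, each nonzero with probability at most $s/K\le p_b$. By (\ref{Ib}), the mean of its norm is at most $\sqrt{2b}\,\Lambda$. By Lemma \ref{conc}, (ii) fails with probability at most $DK^s2^{2-s\ell}$. Since $K\le CN^2L$, this is less than $1/3$ for large $C_1$. The claim follows.

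{\bf Step 2.} Take $G$ from Lemma \ref{gram} with $\gamma=(2L\ell\sqrt b)^{-1}$, and put
$$W={\rm span}\{z\cdot\1_{h_i^{-1}(j)}\cdot Ge_u:\ i\in[D],\ j\in[K],\ u\in[N]\}.$$
Then $\dim W\le DK\,{\rm rk}\,G\le CL\cdot(smL/b)\cdot bL^5=CmsL^7$. Let $\Delta=\sup_{x\in V}\dist_Y(x,W)$; this number is finite.

Let $x\in V$ have support $A$. By (i), some $h=h_i$ is injective on a set $A'\subset A$ with $|A'|\ge|A|/2$. Put
$$w=\sum_{u\in A'}\frac{x(u)}{z(u)}\;z\cdot\1_{h^{-1}(h(u))}\cdot Ge_u\in W.$$
The summands have disjoint supports, and $w=x$ on $A'$. Therefore
$$|x\1_{A'}-w|\le\gamma z\1_{h^{-1}(h(A'))}.$$
By (ii), this difference is the sum of a vector of norm at most $4\gamma\sqrt{2b}\,\Lambda$ and of $\ell$ vectors from $\gamma V$. Thus
$$\dist_Y(x\1_{A'},W)\le\gamma(4\sqrt{2b}\,\Lambda+\ell\Delta).$$
Repeat the argument for $x\1_{A\setminus A'}$, and so on. The support is exhausted after at most $L$ rounds. Hence
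$$\Delta\le L\gamma(4\sqrt{2b}\,\Lambda+\ell\Delta)=\frac{2\sqrt2\,\Lambda}{\ell}+\frac\Delta2,$$
which gives $\Delta\le C\Lambda/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Proof of the lower estimate.} By homogeneity, we may assume that $\dim W\le n$ and $\dist_Y(x,W)\le1$ on $M$. If $|x'|\le|x|$ for some $x\in M$, then $x'$ is a convex combination of the vectors $\varepsilon x$. So Lemma \ref{lin} applies to every such $x'$. Fix $s\ge1$.

{\bf Step 1.} We construct vectors $y_1,y_2,\ldots\in\rho B_Y$ and disjoint $s$-element sets $A_1,A_2,\dots$. Suppose that $k\ge0$ of them have been chosen, and put
$$F_k=A_1\cup\dots\cup A_k,\qquad z_k=\Bigl(\sum_{i\le k}y_i^2\Bigr)^{1/2},\qquad H=4\rho\sqrt N.$$
Since $k\le N$, we have $z_k\le H$. For $x\in M$ define
$$x'(v)=\begin{cases}\min\{|x(v)|,H\},&\text{if }v\notin F_k\text{ and }|x(v)|>\max\{z_k(v),1/N\},\\0&\text{otherwise.}\end{cases}$$
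Let $t_u$ and $y$ be given by Lemma \ref{lin} for $x'$, and put
$$A(x)=\{v:\ x'(v)>0,\ x'(v)\ge4y(v)\}.$$
If $|A(x)|\ge s$ for some $x\in M$, take an $s$-element set $A_{k+1}\subset A(x)$ and put $y_{k+1}=y$. Denote by $T_{k+1}$ the $N\times s$ matrix with columns $t_u$, $u\in A_{k+1}$. If there is no such $x$, stop.

Let the process stop after $m$ steps. Take $x\in M$ and $v\notin F_m\cup A(x)$. If $x'(v)=0$, then $|x(v)|\le z_m(v)+1/N$. Otherwise $x'(v)<4y(v)\le H$, and so $|x(v)|=x'(v)<4y(v)$. Since $|A(x)|\le s-1$, we get
\begin{equation}\label{stop}
\sigma_{s-1}\bigl((|x|-z_m)_+\1_{[N]\setminus F_m}\bigr)_Y\le4\rho+1.
\end{equation}

{\bf Step 2.} We show that $ms\le CnL$. Consider the positive definite matrices
$$\Gamma_k=N^{-2}I+\sum_{i\le k}T_iT_i^{\top}.$$
Fix $k<m$, write $A=A_{k+1}$, and let $x'$, $t_u$, $y$ be the objects used at this step. Since $A\cap F_k=\varnothing$,
$$(\Gamma_k)_{vv}\le N^{-2}+z_k(v)^2\le2x'(v)^2,\qquad v\in A.$$
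For $\xi\in\R^A$ let $\hat\xi\in\R^N$ be equal to $\xi/x'$ on $A$ and to zero elsewhere. The quadratic form $\xi\mapsto\langle\Gamma_k\hat\xi,\hat\xi\rangle$ has trace at most $2s$. Hence it is at most $8\|\xi\|_2^2$ on a subspace of codimension at most $s/4$.

Next, $T_{k+1}^\top\hat\xi=\xi+R\xi$, where $R_{uv}=(t_u-x'(u)e_u)(v)/x'(v)$ and
$$\sum_{u,v\in A}R_{uv}^2\le\sum_{v\in A}\frac{y(v)^2}{x'(v)^2}\le\frac s{16}.$$
Hence $\|R\xi\|_2\le\|\xi\|_2/2$ on a subspace of codimension at most $s/4$.

The intersection of these two subspaces has dimension at least $s/2$. On it,
$$\langle\Gamma_{k+1}\hat\xi,\hat\xi\rangle\ge\langle\Gamma_k\hat\xi,\hat\xi\rangle+\tfrac14\|\xi\|_2^2\ge\tfrac{33}{32}\langle\Gamma_k\hat\xi,\hat\xi\rangle.$$
The matrix $\Gamma_{k+1}-\Gamma_k$ is positive semidefinite, so the Courant--Fischer theorem gives $\det\Gamma_{k+1}\ge(33/32)^{s/2}\det\Gamma_k$.

On the other hand, the matrices $T_i$ have $ms\le N$ columns in total. These columns lie in $W$, and their entries are at most $H+\rho$ in modulus. So $\Gamma_m-\Gamma_0$ has rank at most $n$ and trace at most $N^2(H+\rho)^2$. Therefore
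$$\Bigl(\frac{33}{32}\Bigr)^{ms/2}\le\frac{\det\Gamma_m}{\det\Gamma_0}\le\bigl(1+N^4(H+\rho)^2\bigr)^n\le2^{CnL}.$$

Thus $m\le\lfloor n'/s\rfloor$ for $n'\ge CnL$. Since $|F_m|=ms$, (\ref{stop}) yields $\delta_{\lfloor n'/s\rfloor,s}(M,Y)\le4\rho+1$. This proves part 1.

\smallskip
{\it Proof of the upper estimate.} Assume that $\Phi_n(M,Y)<1$. Let $J$ be the least integer with $2^J>n$; then $J\le L$. For $0\le j\le J$ take $z_j$ and $F_j$ as in (\ref{def}), with $\delta=1$, $s=2^j$, $m=\lfloor n2^{-j}\rfloor$. Note that $z_J=0$. Put $F=\bigcup_jF_j$.

Let $x\in M$. There are sets $A_j$ with $|A_j|<2^j$ and nonnegative vectors $r_j\in B_Y$ such that $|x|\le z_j+r_j$ outside $F\cup A_j$. In particular, $A_0=\varnothing$. For $v\notin F$ let $j(v)$ be the largest $j$ with $v\notin A_j$. If $j(v)<J$, then $v\in A_{j(v)+1}$. Truncating $x(v)$ at the level $z_{j(v)}(v)$, we obtain
$$x=x\1_F+r+\sum_{j<J}x_j,\qquad |r|\le\sum_{j\le J}r_j,\qquad x_j\in V_{2^{j+1}}(z_j).$$
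Let $W$ be the sum of ${\rm span}\{e_v:v\in F\}$ and of the $J$ subspaces given by Lemma \ref{hash} for the sets $V_{2^{j+1}}(z_j)$. Then $\dim W\le CnL^9$ and $\dist_Y(x,W)\le C\Lambda L$. This proves part 2.

\smallskip
{\it Proof of part 3.} Assume that $\delta_{n,1}(M,Y)<1$, and take $y_1,\dots,y_n$, $z$, $F$ from (\ref{def}). Then $a_u\le z(u)+1$ for $u\notin F$.

Apply Lemma \ref{dyad} to $|y_k(u)|$, with $k$ uniform in $[n]$. This splits the support of $z$ into sets $I_b$. Each point of $I_b$ belongs to a proportion at least $p_b$ of the sets $\{|y_k|\ge z/\sqrt{2b}\}$. As $Ne^{-L}<1$, a random choice shows that $\lceil L/p_b\rceil$ of these sets cover $I_b$. So $I_b$ can be partitioned into at most $\lceil L/p_b\rceil$ parts $B$ with $\|z\1_B\|\le\sqrt{2b}$.

Let $G_b$ be the matrix of Lemma \ref{gram} for $\gamma=(2b)^{-1/2}$. Define $T$ as follows. For $u\in F$ put $Te_u=e_u$. If $u\notin F$ and $a_u>2z(u)$, then $a_u\le2$, and we put $Te_u=0$. Each remaining $u$ lies in some part $B\subset I_b$, and we put
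$$Te_u=z(u)^{-1}\,z\cdot\1_B\cdot G_be_u.$$
In all cases $\|a_u(e_u-Te_u)\|\le2$. Also ${\rm rk}\,T\le n+\sum_b\lceil L/p_b\rceil\cdot CbL\le CnL^4$.
\end{proof}

\section{Estimates for widths of finite-dimensional balls}

In this section $X$ and $Y$ are unconditional spaces whose norms are invariant under a transitive group $\mathcal G$ of permutations of $[N]$. For $u>0$ put
$$\omega(u)=\min\bigl\{\|y\|_Y:\ 0\le y\le\1,\ \|y\|_2^2\ge N\min\{u,1\}\bigr\},$$
$$\Psi_n=\max_{\varnothing\ne A\subset[N]}\ \max_{1\le s\le|A|}\ \frac{\min\{\sigma_{s-1}(\1_A)_Y,\ \omega(s/n)\}}{\|\1_A\|_X}.$$

\begin{Trm}\label{trans}
If $1\le n\le cN/L$, then $d_n(B_X,Y)\ge cL^{-3/2}\Psi_n$. If $Y$ is $\Lambda$-scattering and $1\le n\le N$, then $d_n(B_X,Y)\le C\Lambda L^{11}\Psi_n$.
\end{Trm}

\begin{proof}
The function $\omega$ is nondecreasing. We first check that
\begin{equation}\label{reg}
\omega(\ell u)\le3\ell\,\omega(u),\qquad\ell\ge1.
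\end{equation}
We may assume that $u\le1$. Let $y$ be extremal for $\omega(u)$, and let $g_1,g_2,\dots$ be independent uniform elements of $\mathcal G$. Since $\E g_1y\ge u\1$, we have $\omega(1)\le\omega(u)/u$. This settles the case $\ell u>1/2$.

If $\ell u\le1/2$, put $k=\lceil2\ell\rceil$ and $y'=\min\{\1,(\sum_{i\le k}(g_iy)^2)^{1/2}\}$. Then $\|y'\|_Y\le k\omega(u)$, and
$$\E y'(v)^2\ge1-\E\prod_{i\le k}\bigl(1-(g_iy)(v)^2\bigr)\ge1-e^{-2\ell u}\ge\ell u.$$
So (\ref{reg}) holds.

{\it Proof of the lower estimate.} Take $n'\le CnL$ as in part 1 of Theorem \ref{main}. For small $c$ we have $n'\le N/4$. Let $\delta>\Phi_{n'}(B_X,Y)$. Fix $A$ and $s$, and put $h=1/\|\1_A\|_X$, $s_0=\lceil s/4\rceil$, $m=\lfloor n'/s_0\rfloor$. Take $y_k$, $z$, $F$ from (\ref{def}) for the pair $(m,s_0)$, and let $F'=\{z\ge h/2\}$.

Suppose that $|F'|\ge N/4$. The squares of the $m$ vectors $\min\{\1,2|y_k|/h\}$ add up to at least $1$ on $F'$. Hence $\omega(1/(4m))\le2\delta/h$. Since $s/n\le4n'/(mn)$, (\ref{reg}) gives $h\,\omega(s/n)\le CL\delta$.

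Otherwise $|F\cup F'|\le N/2$. For $g\in\mathcal G$, apply (\ref{def}) to $x=h\1_{gA}$. We get
$$\1_{gA\setminus(F\cup F')}\le r_g+\1_{E_g},\qquad r_g\ge0,\quad\|r_g\|_Y\le2\delta/h,\quad|E_g|\le s_0-1\le\frac{s-1}4.$$
Apply $g^{-1}$ and average over $\mathcal G$. This gives $\frac12\1_A\le r+\phi$ with $\|r\|_Y\le2\delta/h$ and $\|\phi\|_1\le(s-1)/4$. At most $s-1$ coordinates of $\phi$ exceed $1/4$, and $\1_A\le4r$ on the others. So $h\,\sigma_{s-1}(\1_A)_Y\le8\delta$.

Thus $\Psi_n\le CL\,\Phi_{n'}(B_X,Y)\le CL^{3/2}d_n(B_X,Y)$.

{\it Proof of the upper estimate.} We claim that for each $s$ the set $V_s(\1)$ is approximated with error $C\Lambda L^{10}\omega(s/n)$ by a subspace of dimension at most $n/(2L)$. Put $m=\lfloor cn/(sL^9)\rfloor$ with small $c$.

If $m<8L$, then $\|\1\|_Y=\omega(1)\le CL^{10}\omega(s/n)$ by (\ref{reg}), and the zero subspace suffices. If $m\ge8L$, let $y$ be extremal for $\omega(8L/m)$. Then $\|y\|_Y\le CL^{10}\omega(s/n)$. By Chernoff's inequality, $\sum_{k\le m}(g_ky)^2\ge\1$ with probability at least $1-Ne^{-L}>0$. The claim now follows from Lemma \ref{hash}.

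Let $W$ be the sum of these subspaces over the powers of two $s\le2N$; then $\dim W\le n$. Suppose that $|x|\le\1_A/\|\1_A\|_X$. Let $s\ge0$ be the least integer with $\sigma_s(\1_A)_Y\le\Psi_n\|\1_A\|_X$. If $s=0$, then $\|x\|_Y\le\Psi_n$. If $s\ge1$, then $\omega(s/n)\le\Psi_n\|\1_A\|_X$ by the definition of $\Psi_n$, and so
$$x\in\Psi_nB_Y+\frac{\Psi_n}{\omega(s/n)}V_s(\1).$$
In both cases $\dist_Y(x,W)\le C\Lambda L^{10}\Psi_n$.

Finally, split $x\in B_X$ into its dyadic level sets down to the level $\|x\|_\infty/N\le1/\|\1\|_X$. This writes $x/2$ as a sum of at most $CL$ vectors of the form just considered.
\end{proof}

Below, $a\approx b$ means that $a/b$ and $b/a$ are at most $CL^C$. As in \cite{vas}, $l^{m,k}_{p,q}$ is the space $\R^{mk}$ with the norm $\bigl(\sum_{j\le k}(\sum_{i\le m}|x_{ij}|^p)^{q/p}\bigr)^{1/q}$, and $B^{m,k}_{p,q}$ is its unit ball.

\begin{Cor}\label{cor}
Let $1\le n\le cN/L$; for the upper estimates $1\le n\le N$ is enough.
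\begin{enumerate}
\item For any symmetric spaces $X$ and $Y$,
$$d_n(B_X,Y)\approx\max_{1\le s\le N}\frac{\min\{\|\1_{[s]}\|_Y,\ \omega(s/n)\}}{\|\1_{[s]}\|_X}.$$
\item If $N=mk$, $1\le p_1,q_1,p_2,q_2\le\infty$ and $q_2\ge\min\{p_2,2\}$, then
$$d_n(B^{m,k}_{p_1,q_1},l^{m,k}_{p_2,q_2})\approx\max_{a\in[m],\,b\in[k]}a^{-1/p_1}b^{-1/q_1}\min\{a^{1/p_2}b^{1/q_2},\ \omega(ab/n)\}.$$
\end{enumerate}
\end{Cor}

\begin{proof}
In both cases $\Lambda\le CL$ by Proposition \ref{list}. Indeed, $l^{m,k}_{p_2,q_2}$ is $2$-convex for $p_2,q_2\ge2$. For $p_2\le q_2$ its dual norm is submodular, since increasing concave functions preserve monotone submodularity.

Let $A$ be any set in part 1, or a rectangle in part 2. Averaging over the symmetries of $A$ gives $\sigma_{s-1}(\1_A)_Y\ge\frac12\|\1_A\|_Y$ for $s=\lceil|A|/2\rceil$. With (\ref{reg}), this proves part 1 and the lower estimate in part 2.

For the remaining upper estimate, split an arbitrary $A$ into at most $2L$ sets $A_i$, in each of which the nonempty columns have equal sizes within a factor $2$. Discard those with $|A_i|\le(s-1)/(2L)$. One of the others satisfies $\sigma_{s-1}(\1_A)_Y\le2L\|\1_{A_i}\|_Y$ and $s\le3L|A_i|$. Its size and norms are comparable with those of a rectangle, and it remains to apply (\ref{reg}).
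\end{proof}

For $p_2,q_2\ge2$ and $u\le1$, H\"older's inequality gives $\omega(u)=u^{1/2}m^{1/p_2}k^{1/q_2}$. Then part 2 is the estimate of \cite{vas}, up to logarithms.

\begin{Rem}\label{nec}\rm
Let $q<\min\{p,2\}$, $X=l^{k,k}_{1,\infty}$, $Y=l^{k,k}_{p,q}$, $N=k^2$. It is proved in \cite{mr17} that $d_n(B_X,l^{k,k}_{2,1})\ge ck$ for $n\le N/2$. Hence
$$d_n(B_X,Y)\ge ck^{1/q-(1/2-1/p)_+}.$$
On the other hand, $|A|\le k\|\1_A\|_X$, and the indicator of one column shows that $\omega(1/k)\le k^{1/p}$. By (\ref{reg}), $\Psi_n\le3(N/n)k^{1/p}$. For $n$ of order $N/L$ the two bounds differ by a positive power of $k$. So the condition on the exponents of the target norm cannot be weakened.
\end{Rem}

\section{Bounds for widths of Besov classes}

In this section the constants may depend on the spaces, but not on $n$.

Let $w$ be a Muckenhoupt weight, $1\le p,q<\infty$ and $q\ge\min\{p,2\}$. By \cite{hs}, the wavelet coefficients define an isomorphism of $B^r_{p,q}(\R^d,w)$ onto a weighted space $Y=l_q(l_p)$. By Proposition \ref{list}(a),(d), its finite-dimensional coordinate subspaces are $Cq$-scattering.

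Let $M\subset Y$ be any bounded unconditional set, for example the coefficient ball of another weighted Besov space. Suppose that coordinate projections $P_N$ of rank $N$ satisfy $\sup_{x\in M}\|x-P_Nx\|\lesssim N^{-\eta}$ with $\eta>0$. For $N=n^a$ with a fixed integer $a\ge1$, Theorem \ref{main} gives
$$\Phi_{\lceil Cn\log n\rceil}(P_NM,P_NY)\lesssim\sqrt{\log n}\;d_n(M,Y),$$
$$d_{\lceil Cn\log^9n\rceil}(M,Y)\lesssim\log n\cdot\Phi_n(P_NM,P_NY)+n^{-a\eta}.$$
Since $a$ is arbitrary, $\Phi_n$ determines the power order of the widths, whatever singularities the weights have.

We turn to a case where the answer is explicit. Let $X$, $Y$ be rearrangement invariant Banach function spaces on the torus $[0,1)^d$, with fundamental functions $\varphi_X$, $\varphi_Y$ (see \cite{bs}). Fix a periodized orthonormal system of compactly supported continuous wavelets. Let $Q_\nu$, $\nu\ge0$, be the orthogonal projection onto the span of the $N_\nu\asymp2^{\nu d}$ wavelets of level $\nu$; constants are included in level $0$. For $r>0$, $1\le\theta\le\infty$ put
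$$B^r_\theta(X)=\bigl\{f:\ \|(2^{\nu r}\|Q_\nu f\|_X)_{\nu\ge0}\|_{l_\theta}\le1\bigr\}.$$
For $X=L_p$ and sufficiently smooth wavelets this is the usual Besov class, up to equivalence of norms. Denote
$$\omega_Y(u)=\inf_{u\le\tau\le1}(u/\tau)^{1/2}\varphi_Y(\tau),\qquad0<u\le1.$$

\begin{Trm}\label{besov}
Suppose that $\varphi_Y(t)\lesssim t^{-\beta}\varphi_X(t)$ on $(0,1]$ for some $0\le\beta<r/d$. Put
$$R_n=\sup_{1/n\le u\le1}\ \sup_{0<t\le u}\Bigl(\frac t{nu}\Bigr)^{r/d}\frac{\min\{\varphi_Y(t),\ \omega_Y(u)\}}{\varphi_X(t)}.$$
Then, for large $n$,
$$(\log n)^{-C}R_n\le d_n(B^r_\theta(X),Y)\le(\log n)^CR_n.$$
\end{Trm}

\begin{proof}
{\bf Step 1.} Identify $\R^{N_\nu}$ with the step functions on $N_\nu$ sets of equal measure. The norms of $X$ and $Y$ induce symmetric spaces $X_\nu$ and $Y_\nu$. Normalize the wavelets in $L_\infty$. Then the analysis and synthesis operators of level $\nu$ are bounded in $L_1$ and in $L_\infty$, uniformly in $\nu$. By Calder\'on's interpolation theorem \cite[Ch.~3, \S2]{bs}, they are uniformly bounded in $X$ and in $Y$. So $Q_\nu X$ and $Q_\nu Y$ may be replaced by $X_\nu$ and $Y_\nu$, and $\|Q_\nu\|_{Y\to Y}\lesssim1$.

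{\bf Step 2.} Let $N=N_\nu$, and let $\omega$ correspond to $Y_\nu$. For $1/N\le u\le1$ we have
\begin{equation}\label{om}
cL^{-1/2}\omega_Y(u)\le\omega(u)\le2\omega_Y(u).
\end{equation}
The right inequality follows by taking $y=(u/\tau)^{1/2}\1_{[\lceil\tau N\rceil]}$.

For the left one, let $y$ be extremal for $\omega(u)$ and nonincreasing. Then $y(j)\le\omega(u)/\varphi_Y(j/N)$. For $j>uN/2$ we also have $\varphi_Y(j/N)\ge\frac12\omega_Y(u)(j/(uN))^{1/2}$. Since $y\le\1$,
$$\frac{uN}2\le\sum_{j>uN/2}y(j)^2\le\frac{4uN\omega(u)^2}{\omega_Y(u)^2}\sum_{j\le N}\frac1j.$$
This proves (\ref{om}).

{\bf Step 3.} We prove the lower estimate. Taking $t=u=1$, we see that $R_n\gtrsim n^{-r/d}$. The expression under the supremum is $O(t^{r/d-\beta})$. So it is at least $R_n/2$ at some point $(t,u)$ with $t\ge n^{-C}$.

Choose the least $N=N_\nu$ with $N\ge nu(\log n)^2/t$, and put $s=\lceil tN\rceil$. Then $L\asymp\log n$, $n\le cN/L$, $t\le s/N\le2t$ and $s/n\ge u$. By Step 1, Corollary \ref{cor} and (\ref{om}),
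$$d_n(B^r_\theta(X),Y)\gtrsim N^{-r/d}d_n(B_{X_\nu},Y_\nu)\ge(\log n)^{-C}R_n.$$

{\bf Step 4.} We prove the upper estimate. Splitting into dyadic level sets shows that $\|x\|_{Y_\nu}\lesssim(\nu+1)N_\nu^\beta\|x\|_{X_\nu}$. So the levels $\nu>C\log n$ contribute $O(n^{-r/d})$ in total, and they can be dropped.

To each remaining level assign the dimension $n_0=\lfloor cn/\log n\rfloor$. Levels with $N_\nu\le n_0$ are reproduced exactly. Let $N=N_\nu>n_0$. For $1\le s\le N$ put $t=s/N$ and $u=\min\{1,s/n_0\}$. Then $t\le u$, $u\ge1/n$ and $1/N\le t/(n_0u)$. By Corollary \ref{cor} and (\ref{om}),
$$N^{-r/d}d_{n_0}(B_{X_\nu},Y_\nu)\le(\log n)^C(n/n_0)^{r/d}R_n.$$
Summing over the levels completes the proof.
\end{proof}

\end{document}
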